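# Rational curves on elliptic K3 surfaces in every characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge0$, and let $X$ be a projective K3 surface over $k$ with Picard number $\rho$. A *rational curve* is an integral curve of geometric genus $0$. A genus one fibration $X\to\mathbb P^1$ is *elliptic* if its generic fibre is smooth, and *quasi-elliptic* otherwise.

### Previous results

The literature is cited from memory.

* Bogomolov–Tschinkel [BT] and Hassett [Ha] proved that elliptic K3 surfaces contain infinitely many rational curves when $p=0$.
* Tayou [Ta] extended this to $p>0$, except for isotrivial fibrations in characteristics $2$ and $3$. There wild ramification obstructs his argument.
* After work of Bogomolov–Hassett–Tschinkel [BHT] and Li–Liedtke [LL], Chen–Gounelas–Liedtke [CGL] proved infinitude for all K3 surfaces when $p=0$, and in most cases when $p>0$. To my knowledge, the isotrivial elliptic case in characteristics $2$ and $3$ has remained open.
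* Baltes [Ba] proved that every *complex* elliptic K3 surface contains rational curves of unbounded self-intersection.

### New results

**Theorem A.** *Let $X$ be a K3 surface with a genus one fibration, in any characteristic. Then $X$ contains rational curves $R_n$ with $R_n^2\to\infty$. In particular, it contains infinitely many rational curves, even modulo $\operatorname{Aut}(X)$. This applies to every K3 surface with $\rho\ge5$.*

**Theorem B.** *Let $X$ be an elliptic K3 surface in any characteristic, with fibre class $F$ and an ample class $H$. Let $d>0$ generate the group $\{D\cdot F: D\in \operatorname{Pic}X\}$. Assume either that $\rho\le17$, or that the fibration is non-isotrivial and $\rho\neq22$.*

*Then there is a constant $c$ such that, for every sufficiently large prime $\ell$, there are at least $\ell^{22-\rho}-1$ rational curves $R\subset X$ with*
$$R\cdot F=\ell d,\qquad R\cdot H\le c\,\ell^3 .$$
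*Consequently, the number of rational curves with $R\cdot H\le T$ is $\gg T^{(23-\rho)/3}/\log T$.*

Theorem A removes all exceptions from Tayou's theorem. It also strengthens his conclusion in every positive characteristic to the one Baltes obtained over $\mathbb C$. Theorem B is, to my knowledge, new even over $\mathbb C$. I make no claim about K3 surfaces without a genus one fibration.

The construction of curves from Tate–Shafarevich twists is due to Bogomolov–Tschinkel and is also used in [Ha, Ta]. Applying fibrewise multiplication to a suitably non-torsion multisection is Baltes's strategy, which I implement using heights. The main new step is Proposition 5. It replaces the analysis of ramification at singular fibres by a character count, in the style of the Kani–Rosen relations, which is unaffected by wild ramification.

## 2. Standard facts

In §§2–5, $X\to\mathbb P^1$ is an elliptic K3 surface, and $F,H,d$ are as in Theorem B. Put $K=k(\mathbb P^1)$ and fix an algebraic closure $\bar K$. Finite extensions $L/K$ may be inseparable. We write $G_L=\operatorname{Aut}(\bar K/L)$, so $[G_K:G_L]$ divides $[L:K]$. We call $L$ *rational* if $L\cong k(t)$.

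A *multisection* is an integral horizontal curve $M$. It corresponds to a closed point $M_K$ of the generic fibre, of degree $M\cdot F$.

### Torsors

Let $E/K$ be the Jacobian of $X_K$. Let $Ш\subset H^1(K,E)$ be the group of torsors that are trivial over every completion of $K$. For $\beta\in Ш$, let $X_\beta$ be the relatively minimal model of the torsor. We use the following facts ([Hu, Ch. 11 and 18], [CD, Ch. V]; see also [Ta, §2]).

* **(T1)** We have $X=X_\alpha$ for some $\alpha\in Ш$. Every $X_\beta$ is a K3 surface with the same fibre types and Picard number as $X$. The group $E(K)$ is finitely generated.
* **(T2)** We have $Ш\cong\operatorname{Br}(X_0)$, and $Ш[\ell]\cong(\mathbb Z/\ell)^{22-\rho}$ for primes $\ell\ne p$.
* **(T3)** The fibre degrees of divisors on $X_\beta$ are exactly the multiples of the order of $\beta$. In particular, $\alpha$ has order $d$.

The torsor $\operatorname{Pic}^n(X_{\beta,K})$ has class $n\beta$. Hence there is a *multiplication-by-$n$ map* $\varphi:X_{\beta,K}\to X_{n\beta,K}$, meaning a $K$-morphism with $\varphi(x+Q)=\varphi(x)+nQ$ for $Q\in E$.

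We also use the Bogomolov–Mumford theorem, valid in every characteristic [LL, Theorem 2.1]: *every nonzero effective divisor on a K3 surface is linearly equivalent to a sum of rational curves.*

### Monodromy

If the fibration is non-isotrivial, the image of $G_K$ on $E[\ell]$ is $\mathrm{SL}_2(\mathbb F_\ell)$ for all large primes $\ell$ (Igusa; see [CH]).

If it is isotrivial, $E$ is the twist of an elliptic curve $E_0/k$ by a homomorphism $G_K\to\operatorname{Aut}(E_0)$. Let $\Gamma$ be its image, and let $C\to\mathbb P^1$ be the corresponding Galois cover of smooth projective curves. The order of $\Gamma$ divides $24$, and $\Gamma\neq1$ because $X_0$ is a K3 surface.

An automorphism $\sigma\ne\pm1$ of $E_0$ is a root of $x^2+1$ or $x^2\pm x+1$. Thus, for primes $\ell\ge5$ different from $p$, no $\sigma\ne1$ fixes a nonzero point of $E_0[\ell]$.

Call a prime $\ell$ **admissible** if $\ell\ne p$, $\ell>\max(d,3)$, and, in the non-isotrivial case, the monodromy on $E[\ell]$ is $\mathrm{SL}_2(\mathbb F_\ell)$. All large primes are admissible.

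### Heights

Let $h:E(\bar K)\to\mathbb R_{\ge0}$ be the canonical height attached to the divisor $2(0)$, normalized relative to $K$. It is a quadratic form with the following standard properties [La, So].

* **(H1)** Its zero set $\Phi$ is $E(\bar K)_{\rm tors}$ in the non-isotrivial case, and $E_0(k)$ in the isotrivial case.
* **(H2)** Let $L/K$ be finite, and let $Z$ be a smooth projective fibred surface with generic fibre $E_L$. If a divisor $D$ on $Z$ restricts to $Q\in\operatorname{Pic}^0(E_L)=E(L)$, then $[L:K]\,h(Q)\le-D^2$.
* **(H3)** Fix a finite morphism $\psi:X_K\to E$. There is a constant $c_0$ such that, for every multisection $N$ and every geometric point $x$ of $N_K$,
$$N\cdot H\le c_0\,(N\cdot F)\,\bigl(1+h(\psi(x))\bigr).$$

For (H2), choose a vertical $\mathbb Q$-divisor $V$ such that $D+V$ is orthogonal to all vertical curves. The intersection formula for the height gives $[L:K]h(Q)=-(D+V)^2=-D^2+V^2\le -D^2$.

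For (H3), the function $x\mapsto (N\cdot H)/(N\cdot F)$ is a Weil height on $X_K$, and $h\circ\psi$ is a Weil height for an ample divisor.

**Definition.** A multisection $N$ is **isoheight-null**, or simply **null**, if $x-y\in\Phi$ for all geometric points $x,y$ of $N_K$.

Since $h$ is quadratic, multiplication by $n\neq0$ sends non-null multisections to non-null multisections. By Lüroth's theorem, it sends rational multisections to rational multisections.

## 3. Intersection estimates

**Lemma 1.** *If $\beta\in Ш$ has order $m$, then $X_\beta$ has a rational multisection $M$ of degree $m$ with $M^2<2m$.*

*Proof.* By (T3), there is a divisor $D$ with $D\cdot F=m$. Adding a multiple of $F$, we arrange that $0\le D^2<2m$. By Riemann–Roch, the class of $D$ is effective.

If $D\cdot\Theta<0$ for an integral vertical curve $\Theta$, then $\Theta^2=-2$. Replace $D$ by $D+(D\cdot\Theta)\Theta$. This preserves $D^2$ and $D\cdot F$, hence effectivity, and it lowers the degree with respect to an ample class. After finitely many steps, $D$ is nonnegative on all vertical curves.

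Now $D$ is linearly equivalent to a sum of rational curves. Every horizontal component has degree divisible by $m$. So the sum is $M+V$, with $M$ a rational multisection of degree $m$ and $V$ effective and vertical. Finally, $M^2=D^2-2D\cdot V+V^2\le D^2$. ∎

For a finite extension $L=k(B)$ of $K$, with $B$ a smooth projective curve, the *base change* of $X_\beta$ will mean the minimal resolution $Z$ of the normalization of $X_\beta\times_{\mathbb P^1}B$. It has a morphism $g:Z\to X_\beta$ of degree $[L:K]$.

**Lemma 2.** *Every section $S$ of $Z\to B$ satisfies $S^2\ge-2[L:K]$.*

*Proof.* The fibre product is an integral Gorenstein surface. Its relative dualizing sheaf over $B$ is the pullback of $\mathcal O_{\mathbb P^1}(2)$.

Normalization subtracts the conductor from the canonical class, and minimal resolution subtracts an effective exceptional $\mathbb Q$-divisor. Both are vertical, since the generic fibre is smooth. Hence $K_{Z/B}\cdot S\le2[L:K]$. Adjunction gives $S^2=-K_{Z/B}\cdot S$. ∎

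**Proposition 3.** *If $X$ has a non-null rational multisection $N$, then it has rational curves of unbounded self-intersection.*

*Proof.* Choose geometric points $x_1,x_2$ of $N_K$ with $\delta=h(x_1-x_2)>0$. Choose a finite normal extension $L/K$, of degree $r$, over which all geometric points of $N_K$ are defined. Let $g:Z\to X$ be the base change.

For positive $n\equiv1\pmod d$, there is a multiplication-by-$n$ map $\varphi_n:X_K\to X_K$. Let $N_n$ be the rational multisection obtained as the image of $N$. Let $S_1,S_2\subset Z$ be the distinct sections given by $\varphi_n(x_1)$ and $\varphi_n(x_2)$. By (H2),
$$rn^2\delta\le 2S_1\cdot S_2-S_1^2-S_2^2 .$$
Lemma 2 then gives
$$S_1^2+S_1\cdot S_2\ge r\,(n^2\delta/2-4).$$

The effective divisor $g^*N_n$ contains $S_1$ and $S_2$ with the same multiplicity $e\geq1$, namely the inseparable degree of $k(N_n)/K$. Also $g_*S_1=aN_n$ with $1\le a\le r$. Therefore
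$$aN_n^2=S_1\cdot g^*N_n\ge e\,(S_1^2+S_1\cdot S_2).$$
For large $n$, this gives $N_n^2\ge n^2\delta/2-4$. ∎

## 4. Selmer classes split by rational fields

Fix an admissible prime $\ell$. For a finite extension $L_0/K$, let $\operatorname{Sel}(L_0)\subset H^1(L_0,E[\ell])$ consist of the classes whose image in $H^1(L_0,E)$ is everywhere locally trivial. There is an exact sequence
$$0\to E(K)/\ell\to\operatorname{Sel}(K)\to Ш[\ell]\to0. \tag{1}$$

**Lemma 4.** *Suppose the fibration is isotrivial, and let $C_0$ be the smooth projective curve with function field $L_0\,k(C)$. Restriction embeds $\operatorname{Sel}(L_0)$ in $\operatorname{Hom}(\pi_1(C_0),E_0[\ell])$. In particular,*
$$22-\rho+\dim_{\mathbb F_\ell} E(K)/\ell\le4g(C). \tag{2}$$

*Proof.* Restriction to $k(C_0)$ is injective because $[k(C_0):L_0]$ is prime to $\ell$. Over $k(C_0)$, the curve $E$ is constant.

At any place of $C_0$, the group $E_0(k((s)))=E_0(k[[s]])$ is $\ell$-divisible by Hensel's lemma. The Kummer sequence then shows that a Selmer class vanishes in $H^1(k((s)),E_0[\ell])$. It is therefore unramified everywhere.

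For (2), take $L_0=K$ and use (1) and (T2). ∎

**Proposition 5.** *Let $K\subset L_0\subset L$, where $[L_0:K]\le d$, $[L:K]=\ell d$, and $L$ is rational. Suppose that a nonzero class $\xi\in\operatorname{Sel}(L_0)$ vanishes over $L$. Then:*

1. *$E[\ell]$ is a reducible $G_{L_0}$-module;*
2. *the fibration is isotrivial, $g(C)\le1$, and $\rho\ge18$.*

*Proof.* Let $\Gamma_0$ be the image of $G_{L_0}$ in $\mathrm{GL}(E[\ell])$.

In the non-isotrivial case, $\Gamma_0$ has index less than $\ell$ in $\mathrm{SL}_2(\mathbb F_\ell)$. It therefore contains all elements of order $\ell$, so it is the whole group. In the isotrivial case, $\Gamma_0$ is a subgroup of $\Gamma$. In both cases $H^1(\Gamma_0,E[\ell])=0$, because $\Gamma_0$ either contains $-1$ or has order prime to $\ell$.

Let $\Delta$ be the image of $G_{L_0}$ acting by affine transformations on the $E[\ell]$-torsor of class $\xi$. We have an exact sequence
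$$1\to W\to\Delta\to\Gamma_0\to1,$$
where the translation subgroup $W\subset E[\ell]$ is $\Gamma_0$-stable. If $W=0$, the vanishing of $H^1(\Gamma_0,E[\ell])$ would give $\xi=0$. So $W\ne0$.

Let $\Delta_1\subset\Delta$ be the image of $G_L$. It fixes a point of the torsor, so it meets $W$ trivially. Thus $|W|$ divides $[\Delta:\Delta_1]$, which divides $\ell d$. Hence $W$ is a line. This proves (1) of the proposition and excludes the non-isotrivial case.

Let $D$ be the smooth projective curve whose function field is the Galois extension of $L_0$ with group $\Delta$. Then $D/W=C_0$. By Lemma 4, the cover $D\to C_0$ is étale of degree $\ell$. The function field of $D/\Delta_1$ lies in $L$, so $D/\Delta_1$ is rational.

Decompose the cohomology of $D$ under $W$:
$$H^1(D,\overline{\mathbb Q}_\ell)=H^1(C_0,\overline{\mathbb Q}_\ell)\oplus V,\qquad V=\bigoplus_{\chi\ne1}V_\chi .$$
The group $\Delta_1$ embeds in $\Gamma$, whose nonidentity elements fix no nonzero point of $W$. So $\Delta_1$ permutes the nontrivial characters of $W$ freely. It follows that
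$$\dim V^{\Delta_1}=\dim V/|\Delta_1|.$$

On the other hand,
$$H^1(D,\overline{\mathbb Q}_\ell)^{\Delta_1}=H^1(D/\Delta_1,\overline{\mathbb Q}_\ell)=0.$$
This identity holds for every finite group action, tame or wild. Therefore $V=0$ and $g(D)=g(C_0)$.

Since $D\to C_0$ is étale of degree $\ell>1$, we get $g(C_0)=1$. As $C_0$ dominates $C$, we have $g(C)\le1$. Inequality (2) now gives $\rho\ge18$. ∎

## 5. The construction and the proof of Theorem B

Let $\ell$ be admissible, and let $\alpha'$ be the multiple of $\alpha$ with $\ell\alpha'=\alpha$. For each nonzero $\gamma\in Ш[\ell]$, the class $\beta=\alpha'+\gamma$ has order $m=\ell d$ and satisfies $\ell\beta=\alpha$.

Choose a rational multisection $M_\gamma\subset X_\beta$ as in Lemma 1, and a multiplication-by-$\ell$ map $\varphi_\gamma:X_{\beta,K}\to X_K$. Let $N_\gamma\subset X$ be the image of $M_\gamma$. It is a rational multisection.

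**Lemma 6.** *If $M_\gamma$ is null, then $\gamma$ has a lift $\xi\in\operatorname{Sel}(K)$ that vanishes over $L=k(M_\gamma)$.*

*Proof.* Let $x\in X_\beta(L)$ be the tautological point. The cocycle $\sigma\mapsto\sigma x-x$ defines a class $\kappa\in H^1(G_K,\Phi)$ that vanishes on $G_L$. Hence $\ell d\,\kappa=0$.

Choose an integer $e$ with $e\equiv0\pmod d$ and $e\equiv1\pmod\ell$. Then $\ell e\kappa=0$ and $e\beta=\gamma$. By (H1), the sequence
$$0\to E[\ell]\to\Phi\xrightarrow{\ \ell\ }\Phi\to0$$
is exact. So $e\kappa$ comes from some $\xi\in H^1(K,E[\ell])$.

The classes $\xi$ and $\gamma$ have the same image in $H^1(G_K,E(\bar K))$. The map from $H^1(K,E)[\ell]$ to this group is injective, because a torsor split by a purely inseparable extension has order prime to $\ell$. Thus $\xi$ lifts $\gamma$, and $\xi\in\operatorname{Sel}(K)$.

The restriction $\xi|_L$ lies in the kernel of $H^1(G_L,E[\ell])\to H^1(G_L,\Phi)$. This kernel is $\Phi^{G_L}/\ell$, and we show that it is zero.

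In the isotrivial case, $G_L$ acts on $\Phi$ through a group of order prime to $\ell$. So multiplication by $\ell$ remains surjective on invariants.

In the non-isotrivial case, nonzero points of $E[\ell]$ have $G_K$-orbits of size $\ell^2-1>\ell d$. So $\Phi^{G_L}$ is a torsion group without $\ell$-torsion, and it is $\ell$-divisible. ∎

### Proof of Theorem B

Under the hypotheses of the theorem, the second conclusion of Proposition 5 is impossible. By (T2), there are $\ell^{22-\rho}-1$ choices of $\gamma$. Steps 1 and 2 hold for any choices of the maps $\varphi_\gamma$.

**Step 1: $N_\gamma\cdot F=\ell d$.** This degree divides $\ell d$ and is a multiple of $d$. Suppose it equals $d$. Put $L_0=k(N_\gamma)\subset L=k(M_\gamma)$.

The fibre of $\varphi_\gamma$ over the tautological point of $X(L_0)$ is an $E[\ell]$-torsor. Its class lifts $\beta|_{L_0}$, so it lies in $\operatorname{Sel}(L_0)$. The class is nonzero, since $X_\beta(L_0)=\emptyset$ by (T3). It vanishes over $L$, which contradicts Proposition 5.

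In particular, $M_\gamma\dashrightarrow N_\gamma$ is birational.

**Step 2: the curves $N_\gamma$ are distinct.** Suppose $N_\gamma=N_{\gamma'}$ with $\gamma\neq\gamma'$. Let $L$ be the function field of this curve, and put $\beta'=\alpha'+\gamma'$. By Step 1, the tautological point of $X(L)$ lifts to points $y\in X_\beta(L)$ and $y'\in X_{\beta'}(L)$.

The $E$-equivariant isomorphisms $\iota:X_{\beta',K}\to X_{\beta,K}$ form an $E$-torsor of class $\gamma-\gamma'$. Those with $\varphi_\gamma\iota=\varphi_{\gamma'}$ form an $E[\ell]$-torsor lifting this class. This gives a nonzero element of $\operatorname{Sel}(K)$. The isomorphism sending $y'$ to $y$ splits it over $L$, again contradicting Proposition 5.

**Step 3: the degree bound.** Fix a multiplication-by-$d$ map $\psi:X_K\to E$ and a finite set $\Sigma$ of representatives for $E(K)/dE(K)$. Both are independent of $\ell$ and $\gamma$.

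Write $M=M_\gamma$, and define
$$\theta:X_{\beta,K}\to E,\qquad \theta(y)=m[y]-[M_K].$$
Both $\theta$ and $\psi\varphi_\gamma$ are multiplication-by-$m$ maps. So $\psi\varphi_\gamma=\theta+Q_0$ for some $Q_0\in E(K)$. Translating $\varphi_\gamma$ by $Q\in E(K)$ changes $Q_0$ by $dQ$. We may therefore choose $\varphi_\gamma$ so that $Q_0\in\Sigma$.

Let $g:Z\to X_\beta$ be the base change to $L=k(M)$. Let $S$ be the section given by the tautological point $x$. Then $\deg g=m$ and $g_*S=M$. By (H2) and Lemmas 1 and 2,
$$m\,h(\theta(x))\le-(mS-g^*M)^2=-m^2S^2+mM^2\le4m^3 .$$
Hence
$$h(\psi\varphi_\gamma(x))\le8m^2+2\max_{\Sigma}h.$$
By (H3), we get $N_\gamma\cdot H\le c\ell^3$, with $c$ independent of $\ell$ and $\gamma$.

Finally, different primes give curves of different fibre degree. Put $y=(T/c)^{1/3}$ and sum over the primes in $[y/2,y]$. This gives $\gg y^{23-\rho}/\log y$ rational curves of $H$-degree at most $T$. ∎

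## 6. Proof of Theorem A

We use the following standard fact, valid in every characteristic. Up to sign and reflections in $(-2)$-classes, a primitive isotropic class in $\operatorname{NS}(X)$ is the fibre class of a genus one fibration [Hu, Ch. 2 and 8]. If $\rho\ge5$, such a class exists by Meyer's theorem. So the last sentence of Theorem A follows from the first.

### 6.1. Quasi-elliptic surfaces

**Lemma 7.** *Theorem A holds if $k(X)$ has a finite purely inseparable extension $k(u,v)$. In particular, it holds for quasi-elliptic K3 surfaces.*

*Proof.* The map $\mathbb A^2\dashrightarrow X$ is defined and injective on a dense open set, which we may assume contains the origin. Let $f\in k[z]$ have $n$ distinct roots. Let $R\subset X$ be the closure of the image of the curve $z\mapsto(f(z),zf(z))$.

The induced map from $\mathbb P^1$ to the normalization of $R$ is generically injective, hence bijective. So $R$ is rational and has at least $n$ branches at one point. Thus $R^2=2p_a(R)-2\ge2n-4$.

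For a quasi-elliptic fibration, the normalized generic fibre becomes a smooth curve of genus $0$ over a finite purely inseparable extension $k(u)$ of $K$. By Tsen's theorem, this curve is $\mathbb P^1_{k(u)}$. So the hypothesis holds. ∎

From now on, the fibration is elliptic.

### 6.2. The main case

Call the fibration **special** if it is isotrivial, $\Gamma=\{\pm1\}$, and $C$ is a genus one curve isogenous to $E_0$.

**Proposition 8.** *If $\rho\ne22$ and the fibration is not special, then Theorem A holds for $X$.*

*Proof.* By Lemma 6 and Proposition 3, it suffices to find an admissible $\ell$ and a nonzero $\gamma\in Ш[\ell]$ such that no lift of $\gamma$ to $\operatorname{Sel}(K)$ vanishes over a rational extension of degree $\ell d$. Note that $Ш[\ell]\neq0$ by (T2).

*If the fibration is non-isotrivial, or if $g(C)\ge2$,* every choice works, by Proposition 5(2).

*If $\Gamma\not\subset\{\pm1\}$,* choose $\ell\equiv-1\pmod{12}$. The polynomials $x^2+1$ and $x^2\pm x+1$ have no root in $\mathbb F_\ell$, so $E[\ell]$ is irreducible. Every nonzero $\gamma$ works, by Proposition 5(1).

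Inequality (2) excludes $g(C)=0$. *The remaining case is $\Gamma=\{\pm1\}$, with $C$ of genus one and not isogenous to $E_0$.* Take a ramification point of $C\to\mathbb P^1$ as the origin of $C$. The covering involution is then $-1$, and
$$E(K)=\{u:C\to E_0\mid u(-x)=-u(x)\}=\operatorname{Hom}(C,E_0)\oplus E_0[2](k). \tag{3}$$
Here $\operatorname{Hom}(C,E_0)=0$, so (1) gives $\operatorname{Sel}(K)=Ш[\ell]$.

Choose a surjection $\pi_1(C)\to C[\ell]\cong E_0[\ell]$. It is $\Gamma$-equivariant, since the involution acts by $-1$ on both torsion groups. As $\ell$ is odd, it descends to a class $\xi\in H^1(K,E[\ell])$.

At each place, $\xi$ vanishes over an extension of degree at most $2$. Hence it is locally trivial, and $\xi\in\operatorname{Sel}(K)$. Its torsor is connected of degree $\ell^2$, so no extension of degree $\ell d$ splits it. Take $\gamma$ to be the image of $\xi$. ∎

### 6.3. Special fibrations

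Assume that $\rho\neq22$ and that the fibration is special. We find a second fibration on $X$ to which Lemma 7 or Proposition 8 applies.

Formula (3) still holds. If $E_0$ were supersingular, $E(K)$ would have rank $4$, and (2) would force $\rho=22$. So $E_0$ is not supersingular.

**The singular fibres.** If $p\ne2$, then $E$ is a quadratic twist of a constant curve, ramified at four points. So the singular fibres are $4I_0^*$.

If $p=2$, then $E_0$ is ordinary, and we can write
$$C:\ z^2+z=f(t),\qquad E:\ y^2+xy=x^3+f(t)x^2+bx,\qquad b\in k^\times,$$
where all poles of $f$ have odd order. Since $g(C)=1$, there are either two simple poles or one triple pole.

At a pole of order $2n-1$, with uniformizer $s$, rescaling gives the Weierstrass coefficients
$$a_1=s^n,\qquad v(a_2)=1,\qquad a_4=bs^{4n},\qquad a_3=a_6=0.$$
Tate's algorithm gives type $I^*_{8n-4}$. So the singular fibres are $2I_4^*$ or $I_{12}^*$.

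Thus $\operatorname{NS}(X)$ contains a negative definite root lattice orthogonal to $F$. It is $D_4^{\oplus4}$ if $p\ne2$, and $D_8^{\oplus2}$ or $D_{16}$ if $p=2$. In particular, $\rho\ge18$.

**The discriminant group.** For a prime $q$, let $l_q$ be the minimal number of generators of the $q$-part of the discriminant group of $\operatorname{NS}(X)$. It equals $\rho$ minus the rank of the intersection form modulo $q$.

* If $q$ is odd, the root lattice is nondegenerate modulo $q$. So $l_q\le\rho-16$.
* If $q=2=p$, the root lattice has rank at least $12$ modulo $2$. So $l_2\le\rho-12$.
* If $q=2\ne p$, then $\operatorname{NS}(X)\otimes\mathbb Z_2$ is primitive in the unimodular lattice $H^2(X,\mathbb Z_2(1))$. So $l_2\le22-\rho\le\rho-12$.

Hence the discriminant group is generated by at most $\rho-12$ elements.

**The second fibration.** Nikulin [Ni, Corollary 1.13.5] proves the following. An even lattice of signature $(1,\rho-1)$, whose discriminant group is generated by $l$ elements, splits off the negative definite lattice $E_8$ if $\rho\ge9+l$. Therefore $\operatorname{NS}(X)\cong E_8\oplus\Lambda$.

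The lattice $\Lambda$ is indefinite of rank at least $10$, so it contains a primitive isotropic vector. We obtain a genus one fibration on $X$ whose fibre class is orthogonal to a copy of $E_8$.

By Riemann–Roch, each root of this $E_8$ is effective up to sign, hence supported in fibres. So $E_8$ embeds in the root lattice of one fibre, which must have type $II^*$.

We showed above that special fibrations on $X$ have no such fibre. The new fibration is therefore quasi-elliptic, or elliptic and not special. Lemma 7 or Proposition 8 applies.

### 6.4. The case $\rho=22$

Here $p>0$. If $p=2$, Shimada [Sa] proves that $X$ is birational to a surface $w^2=f(x,y)$. Then $k(X)\subset k(\sqrt x,\sqrt y)$, and Lemma 7 applies.

Let $p$ be odd. By Yu [Yu] (see also Brandhorst [Br]), $X$ has an automorphism $\sigma$ whose characteristic polynomial on $\operatorname{NS}(X)$ is a Salem polynomial of degree $22$. This polynomial is irreducible over $\mathbb Q$, and it has a real root $\lambda>1$ exceeding the absolute values of all its other roots.

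Take a rational curve $R\subset X$ and put $R_i=\sigma^i(R)$. The eigenlines of $\sigma_*$ are Galois conjugate. So the rational class $[R]$ has a nonzero component on each eigenline, and
$$\lambda^{-i}[R_i]\longrightarrow v\neq0,\qquad \sigma_*v=\lambda v,\qquad v^2=0.$$
For the same reason, $v$ lies in no proper subspace defined over $\mathbb Q$.

Let $n=1+pd$, and let $\varphi:X\dashrightarrow X$ be a multiplication-by-$n$ map. It is separable of degree $n^2$. Resolve it by point blowups $\mu:Z\to X$, and put $g=\varphi\mu$.

**Claim: $(g_*\mu^*v)^2>0$.**

There is an orthogonal decomposition
$$\operatorname{NS}(Z)_{\mathbb R}=g^*\operatorname{NS}(X)_{\mathbb R}\oplus\ker g_*,$$
and $\ker g_*$ is negative definite by the Hodge index theorem. Write $\mu^*v=g^*w+u$ accordingly. Since $v^2=0$,
$$(g_*\mu^*v)^2=n^4w^2=-n^2u^2.$$
It remains to show that $u\ne0$.

Suppose $u=0$. The classes $D$ with $\mu^*D\in g^*\operatorname{NS}(X)_{\mathbb R}$ form a subspace defined over $\mathbb Q$ that contains $v$. So this subspace is everything. Comparing dimensions gives $\mu^*\operatorname{NS}(X)_{\mathbb R}=g^*\operatorname{NS}(X)_{\mathbb R}$.

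Then $g^*H$ has degree zero on every $\mu$-exceptional curve. So $g$ contracts these curves, and $\varphi$ is a morphism. By separability, $\varphi$ pulls back a nonzero regular $2$-form to a nonzero one, which vanishes nowhere. Thus $\varphi$ is finite étale, and $\chi(\mathcal O_X)=n^2\chi(\mathcal O_X)$. This contradicts $\chi(\mathcal O_X)=2$ and proves the claim.

The curves $R_i$ are all isomorphic, so their multiplicities at all points, including infinitely near points, are uniformly bounded. If $\widetilde R_i\subset Z$ is the strict transform, the classes $[\widetilde R_i]-\mu^*[R_i]$ therefore lie in a finite set. Hence
$$\lambda^{-2i}(g_*\widetilde R_i)^2\longrightarrow(g_*\mu^*v)^2>0 .$$
For large $i$, we have $g_*\widetilde R_i=e_iR_i'$, where $R_i'$ is a rational curve and $1\le e_i\le n^2$. So $(R_i')^2\to\infty$. This completes the proof of Theorem A. ∎
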